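\documentclass[12pt]{article}
\usepackage[scale={.8,.82}]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{hyperref}

\newcommand{\MU}{M_{\rm U}}
\newcommand{\tr}{\mathop{\rm tr}}
\newcommand{\diag}{\mathop{\rm diag}}
\newcommand{\GeV}{\,\text{GeV}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\vw}{v_{\sf EW}}
\newcommand{\gtr}{{\sf SU(3)_C\times SU(3)_L\times SU(3)_R}\times\mathbb{Z}_3}

\begin{document}

\title{\textbf{Minimal Trinification with One Light Higgs Doublet}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
The nonsupersymmetric $\gtr$ model with two Higgs multiplets is known to give
approximate gauge-coupling unification when five Higgs doublets are tuned to the
weak scale. We show that one light doublet is enough, with no new fields or
operators. The vectorlike leptons of the model obey a sharp lower bound
proportional to the charged-lepton masses. Near this bound they can replace the
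four extra doublets, provided that the vectorlike quarks remain superheavy. We
construct Yukawa matrices and a Higgs potential for which this happens. The
couplings unify at two loops at $1.4\times10^{14}$~GeV, and all heavy bosons with
standard-model charges lie within a factor of ten of each other. The solution
reproduces the charged-fermion masses, the CKM matrix and, through the radiative
see-saw mechanism, the neutrino masses and mixings. The estimated partial
lifetimes of the proton are $10^{35}$ years or more.
\end{abstract}

\section{Introduction}

Trinification unifies the gauge interactions in the group $\gtr$
\cite{early,BHP}. Its gauge bosons do not mediate proton decay, so the
unification scale may be as low as $10^{14}$~GeV. The minimal model contains
three generations of fermions and two Higgs multiplets, all in the same
27-dimensional representation, and only renormalizable interactions.

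Sayre, Wiesenfeldt and Willenbrock \cite{SWW} argued that this model is viable
without supersymmetry. Following Ref.~\cite{Willenbrock}, they obtained
unification by placing all five physical Higgs doublets at the weak scale. They
noted two drawbacks. An entire $5\times5$ mass matrix has to be fine-tuned, and
the light doublets mediate flavor-changing neutral currents. The fermion masses
were treated by parameter counting and order-of-magnitude estimates.

The five-doublet spectrum has remained the standard form of the minimal model
\cite{Cauet}. Other nonsupersymmetric constructions use an intermediate
left-right symmetric theory \cite{LR}, embed the group in ${\sf E_6}$ with a much
larger Higgs sector \cite{BBS}, or give up the $\mathbb{Z}_3$ symmetry and with
it unification \cite{PSV,BBNT,RST}.

In this paper we show that the minimal model unifies with the standard-model
Higgs as its only light doublet. The idea is simple. A vectorlike lepton doublet
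contributes to the one-loop running as much as four Higgs doublets, and one such
fermion near the weak scale is known to give approximate unification at
$10^{14}$~GeV \cite{higgsino}. Trinification contains three of them. If their
masses are of order $y_e\MU$, $y_\mu\MU$ and $y_\tau\MU$, where $\MU$ is the
unification scale, they act like a single one of mass
\begin{equation}\label{eq:idea}
  y_e\,y_\mu\,y_\tau\,\MU\simeq 2\ \text{TeV}.
\end{equation}

The obstacle is that the model also contains three vectorlike quarks, which work
in the opposite direction. With two Higgs multiplets their masses are usually
hierarchical as well \cite{SWW,PSV,BBNT}. That this can be avoided was seen in
the model without unification, by parameter counting in Ref.~\cite{PSV} and by a
numerical scan in Ref.~\cite{RST}, which found a mass ratio of about ten. Here we
need unsuppressed quark masses and strongly suppressed lepton masses at the same
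time. The $\mathbb{Z}_3$ symmetry then ties the same couplings to the neutrino
masses and to proton decay.

Our results are the following.
\begin{itemize}
\item Each vectorlike lepton is at least as heavy as the corresponding
  charged-lepton Yukawa coupling times the smaller unification-scale vev. As a
  consequence, unification with one light doublet and Yukawa couplings below
  unity requires the heavy boson masses to spread over more than a factor of
  four.
\item A factor of ten is sufficient. We give the Yukawa matrices and the Higgs
  potential explicitly. If the vectorlike quarks and leptons were degenerate, a
  factor of about $2\times10^3$ or more would be needed.
\item The same solution reproduces the quark and lepton masses and mixings, for
  either neutrino mass ordering, and satisfies the limits on proton decay.
\end{itemize}
We treat the gauge couplings at two loops with one-loop thresholds. All masses
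are computed at the lowest order at which they appear, which is one loop for the
sterile neutrinos and tree level for everything else.

Section~\ref{se:model} introduces the model and derives the bound on the
vectorlike leptons. Section~\ref{se:gcu} gives the condition for unification.
The solution is constructed in Section~\ref{se:3gen}, and its proton lifetime is
estimated in Section~\ref{se:pd}. We conclude in Section~\ref{se:concl}. The
Higgs potential and the numerical inputs are collected in two Appendices.

\section{Trinified Model}\label{se:model}

Each generation consists of
$\psi_L\oplus\psi_{Q^c}\oplus\psi_Q=(1,3,3^*)\oplus(3^*,1,3)\oplus(3,3^*,1)$, and
the Higgs fields $\Phi^a$, $a=1,2$, have the same quantum numbers. We order the
${\sf SU(3)_R}$ index so that its first two values, $k=1,2$, carry the same
hypercharge:
\begin{subequations}
\begin{align}
  \psi_L&=\begin{pmatrix}-\LL^2&\LL^1&E^c\\ N_1&N_2&-e^c\end{pmatrix},&
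  \psi_{Q^c}&=\begin{pmatrix}D^{c1}\\ D^{c2}\\ u^c\end{pmatrix},&
  \psi_Q&=\begin{pmatrix}Q&B\end{pmatrix},\\
  \Phi^a_L&=\begin{pmatrix}H^a_1&H^a_2&H^a_u\\ S^a_1&S^a_2&S^{a+}\end{pmatrix},&
  \Phi^a_{Q^c}&=\begin{pmatrix}D_H^{a1}\\ D_H^{a2}\\ U_H^a\end{pmatrix},&
  \Phi^a_Q&=\begin{pmatrix}Q_H^a&B_H^a\end{pmatrix}.
\end{align}
\end{subequations}
The upper rows of $\psi_L$ and $\Phi_L^a$, as well as $Q$ and $Q^a_H$, are weak
doublets.

The vevs $\langle S^a_k\rangle$ form a $2\times2$ matrix. A unitary redefinition
of the $\Phi^a$ and a gauge rotation bring it to the form
\begin{equation}
  \langle S^a_k\rangle=v_a\,\delta^a_k\ ,\qquad r\equiv v_1/v_2\le1\ .
\end{equation}
The heavy gauge bosons with standard-model charges are two charged singlets and
one doublet. Their masses are
\begin{equation}
  \MU\equiv g_{\rm U}v_2/\sqrt2\ ,\qquad r\MU\ ,\qquad M_X=\sqrt{1+r^2}\,\MU\ .
\end{equation}

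The doublet $v_1H^1_1+v_2H^2_2$ is eaten. We assume that exactly one of the other
five doublets, $H$, is light, and write $H_u^a=u_aH+\dots$ and
$H^a_k=d^a_k\tilde H+\dots$, with $\tilde H=i\sigma_2H^*$. Orthogonality to the
eaten doublet allows the parametrization
\begin{equation}\label{eq:light}
  u_1=u\,,\quad u_2=\epsilon u\,,\quad d^1_2=c\,,\quad d^2_1=b\,,\quad
  d^1_1=\frac{a}{1+r^2}\,,\quad d^2_2=-\frac{r\,a}{1+r^2}\ .
\end{equation}
The normalization is $\sum|u_a|^2=\sin^2\beta$ and $\sum|d^a_k|^2=\cos^2\beta$.

\subsection{Yukawa Interactions}

The most general Yukawa couplings are \cite{BHP,SWW}
\begin{equation}\label{eq:yuk}
  -\mathscr{L}=g_a^{ij}\tr\big(\psi_{Q^ci}\,\psi_{Qj}\,\Phi^a_L\big)
  +\tfrac12h_a^{ij}\,\epsilon\epsilon\,\psi_{Li}\,\psi_{Lj}\,\Phi_L^a
  +\text{cyclic}+\text{h.c.},
\end{equation}
where $\epsilon\epsilon$ denotes contraction with two antisymmetric tensors. The
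$3\times3$ matrices $g_a$ are arbitrary and the $h_a$ are symmetric. The
couplings to the doublets and the neutral singlets read
\begin{align}\label{eq:comp}
  -\mathscr{L}\ni{}&g_a\left[u^cQ\,H^a_u+D^{ck}Q\,H^a_k+D^{ck}B\,S^a_k\right]
  \nonumber\\
  &+h_a\left[\LL^kE^cS^a_k+\LL^kH^a_k\,e^c+\LL^kH^a_u\,N_k
  -\epsilon^{kl}E^cH^a_l\,N_k\right].
\end{align}
The vectorlike quarks and leptons therefore have the $6\times3$ mass matrices
\begin{equation}\label{eq:heavy}
  {\sf M}_B=\begin{pmatrix}v_1g_1\\ v_2g_2\end{pmatrix},\qquad
  {\sf M}_E=\begin{pmatrix}v_1h_1\\ v_2h_2\end{pmatrix}.
\end{equation}
We denote their singular values by $M_{B_i}$ and $M_{E_i}$.

The light fields $d^c$ and $L$ span the left null spaces of these matrices. If
$g_2$ and $h_1$ are invertible, orthonormal bases of the null spaces are the rows
of $P_d\,(1,\,-w)$ and $P_e\,(-\theta,\,1)$, where
\begin{equation}\label{eq:P}
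  w=r\,g_1g_2^{-1},\quad P_d=(1+ww^\dagger)^{-1/2},\qquad
  \theta=r^{-1}h_2h_1^{-1},\quad P_e=(1+\theta\theta^\dagger)^{-1/2}.
\end{equation}
Projecting Eq.~(\ref{eq:comp}) on these fields gives the standard-model Yukawa
matrices,
\begin{subequations}
\begin{align}
  Y_u&=u\,(g_1+\epsilon g_2)\ ,\\
  Y_d&=P_d\left(b\,g_2+a\,g_1-rc\,g_1g_2^{-1}g_1\right),\label{eq:Yd}\\
  Y_e&=P_e\left(c-a\,\theta-rb\,\theta^2\right)h_1\ .\label{eq:Ye}
\end{align}
\end{subequations}

The simplified vacuum used in most of Ref.~\cite{SWW} corresponds to
$a=b=\epsilon=0$. It is too restrictive for three generations. In that case
$Y_d=-(c/u)P_dw\,Y_u$ with $\|P_dw\|\le1$, so
$Y_d^\dagger Y_d\le|c/u|^2\,Y_u^\dagger Y_u$. The up-quark entry of this
inequality gives $|u/c|\le y_u/(y_s|V_{us}|)\simeq0.1$, and the top mass would
require $\|g_1\|>4$. Small values of $a$ and $b$ will be enough to cure this.

\subsection{Vectorlike Lepton Masses}\label{se:bound}

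Before the projection on the light fields, the coupling of $e^c$ to $\LL^{1,2}$
and $\tilde H$ is the $6\times3$ matrix
\begin{equation}
  \hat Y_e=\begin{pmatrix}d^a_1h_a\\ d^a_2h_a\end{pmatrix}
  =(\mathcal{D}\otimes1)\,{\sf M}_E\ ,\qquad \mathcal{D}_{ka}=d^a_k/v_a\ .
\end{equation}
The operator norm of $\mathcal D$ is at most $\cos\beta/v_1$, and a projection
cannot increase the length of a vector. Hence, for arbitrary $h_1$ and $h_2$,
\begin{equation}
  Y_e^\dagger Y_e\le\hat Y_e^\dagger\hat Y_e\le
  \frac{\cos^2\beta}{v_1^2}\,{\sf M}_E^\dagger{\sf M}_E\ .
\end{equation}
By the min-max principle the ordered eigenvalues obey the same inequality,
\begin{equation}\label{eq:bound}
  M_{E_1}\ge\frac{y_e\,v_1}{\cos\beta}\ ,\qquad
  M_{E_2}\ge\frac{y_\mu\,v_1}{\cos\beta}\ ,\qquad
  M_{E_3}\ge\frac{y_\tau\,v_1}{\cos\beta}\ .
\end{equation}
All three bounds are saturated for $h_2=0$ and $a=b=0$. The order-of-magnitude
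estimate of these masses in Ref.~\cite{PSV} is thus also a sharp lower limit.

\section{Gauge-Coupling Unification}\label{se:gcu}

With one-loop thresholds the matching conditions are \cite{threshold}
\begin{equation}\label{eq:match}
  \alpha_{\rm U}^{-1}(\mu)=\bar\alpha_i^{-1}(\mu)
  -\frac1{2\pi}\sum\Delta b_i\ln\frac{\mu}{M}\ ,\qquad i=1,2,3\ .
\end{equation}
The sum runs over the multiplets of Table~\ref{tb:fields}. Here
$\bar\alpha_i^{-1}$ is the $\overline{\rm MS}$ coupling extrapolated within the
standard model, plus the constant $(3,1,0)_i/12\pi$ from the heavy gauge bosons.
Appendix~\ref{se:input} gives
\begin{equation}\label{eq:alphas}
  \bar\alpha_i^{-1}(10^{14}\GeV)=(40.870,\ 43.376,\ 39.875)\ .
\end{equation}

\begin{table}
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llccr}
\hline
type&multiplet&number&$(\Delta b_1,\Delta b_2,\Delta b_3)$&$\eta$\\
\hline
Dirac fermion&$(1,2,\frac12)$&3&$(\frac25,\frac23,0)$&$176$\\
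&$(3,1,-\frac13)$&3&$(\frac4{15},0,\frac23)$&$-176$\\
massive vector&$(1,2,\frac12)$&1&$(-\frac{21}{10},-\frac72,0)$&$-924$\\
&$(1,1,1)$&2&$(-\frac{21}5,0,0)$&$483$\\
scalar&$(1,2,\frac12)$&4&$(\frac1{10},\frac16,0)$&$44$\\
&$(3,2,\frac16)$&2&$(\frac1{30},\frac12,\frac13)$&$90$\\
&$(3,1,-\frac13)$&6&$(\frac1{15},0,\frac16)$&$-44$\\
&$(3,1,\frac23)$&2&$(\frac4{15},0,\frac16)$&$-67$\\
\hline
\end{tabular}
\caption{\slshape Heavy multiplets with standard-model charges, and their
weights $\eta=333\Delta b_2-115\Delta b_1-218\Delta b_3$. The vectors include
their Goldstone bosons.}\label{tb:fields}
\end{table}

The combination $333\alpha_2^{-1}-115\alpha_1^{-1}-218\alpha_3^{-1}$ vanishes
for equal couplings and does not run at one loop in the standard model. It
eliminates $\alpha_{\rm U}$ and the overall mass scale from
Eq.~(\ref{eq:match}), and leaves one condition on
\begin{equation}\label{eq:Delta}
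  \Delta\equiv\sum\frac{\eta}{176}\ln\frac\mu M
  =\ln\frac{M_{B_1}M_{B_2}M_{B_3}}{M_{E_1}M_{E_2}M_{E_3}}+\Delta_{\rm bos}\ .
\end{equation}
The weights of the bosons add up to zero, so $\Delta_{\rm bos}$ depends only on
mass ratios. Equation~(\ref{eq:alphas}) requires $\Delta=37.54$. If the
vectorlike leptons are as light as in Eq.~(\ref{eq:bound}), their two-loop
effects lower this by $0.57$ (Appendix~\ref{se:input}), and the condition becomes
\begin{equation}\label{eq:cond}
  \Delta=37.0\pm0.7\ .
\end{equation}
The error comes from the measured couplings.

For comparison, four extra Higgs doublets at 100~GeV contribute
$\ln(\MU/100\GeV)\simeq28$. The five-doublet spectrum therefore also needs
sizeable thresholds in order to unify exactly. The charged-lepton hierarchy can
supply
\begin{equation}
  -\ln(y_ey_\mu y_\tau)=24.90\ ,
\end{equation}
which is nearly as much.

We can now see how far from degenerate the bosons must be. Let $R$ be the ratio
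of the largest to the smallest boson mass in Table~\ref{tb:fields}, let
$m_{\min}$ be the smallest, and set $\varrho=M_X/(r\MU)$. Then
$\sqrt2\le\varrho\le M_X/m_{\min}\le R$. The positive scalar weights add up to
356 and the negative ones to $-398$. Taking $\mu=M_X$, we find
\begin{align}
  176\,\Delta_{\rm bos}
  &\le483\left[\ln\varrho-\tfrac12\ln(1-\varrho^{-2})\right]
  +398\ln R-42\ln\frac{M_X}{m_{\min}}\nonumber\\
  &\le441\ln\varrho-\tfrac{483}2\ln(1-\varrho^{-2})+398\ln R\ .
  \label{eq:bos}
\end{align}
If the fermion term in Eq.~(\ref{eq:Delta}) vanished, this would require
$R\gtrsim2\times10^3$.

Suppose instead only that $\|g_a\|\le1$. Then $M_{B_i}\le\varrho\,v_1$, and by
Eq.~(\ref{eq:bound}) the fermion term is at most $24.90+3\ln\varrho$. The
resulting bound on $\Delta$ increases with $\varrho$ for $\varrho\ge\sqrt2$, so
\begin{equation}\label{eq:Rbound}
  \Delta\le24.90+\tfrac{1367}{176}\ln R-\tfrac{483}{352}\ln(1-R^{-2})\ .
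\end{equation}
With Eq.~(\ref{eq:cond}) this gives $R\ge4.7\pm0.4$. We next construct a
realistic solution with $R=10$.

\section{Three Generations}\label{se:3gen}

We choose
\begin{equation}\label{eq:choice}
  r=0.1\ ,\qquad u=0.5\ ,\qquad c=0.866\ ,\qquad\epsilon=10^{-3}\ .
\end{equation}
The small components $a$ and $b$ will be fixed by the quark masses. The four heavy
Higgs doublets have a common mass $m_H$, and the colored scalars have mass $\MU$.
The only mixing among the latter comes from the cubic coupling
$\gamma\tr(\Phi^2_{Q^c}\Phi^2_Q\Phi^2_L)$. It splits $B_H^2$ and $D_H^{22*}$ into
two maximally mixed states with
\begin{equation}\label{eq:zeta}
  m_\pm^2=(1\pm\zeta)\,\MU^2\ ,\qquad\zeta=\gamma v_2/\MU^2=0.3\ .
\end{equation}
Appendix~\ref{se:pot} gives a $\mathbb{Z}_3$-symmetric potential with this
spectrum and this light doublet.

The light Higgs lies almost entirely in $\Phi^1$. The matrices $g_1$ and $h_1$
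will carry the flavor hierarchies, while $g_2$ is of order one and makes all three
$B$ quarks heavy.

\subsection{Quark Masses and Mixing}\label{se:quark}

Let $y=\diag(y_u,y_c,y_t)$ and take
\begin{equation}\label{eq:g}
  g_2=\kappa=\diag(\kappa_1,\kappa_2,\kappa_3)\ ,\qquad
  g_1=\frac1u\,O\,y-\epsilon\kappa\ ,\qquad
  O=\begin{pmatrix}c_\varphi&0&s_\varphi\\-s_\varphi&0&c_\varphi\\0&1&0\end{pmatrix},
\end{equation}
with complex $\kappa_i$, $c_\varphi=\cos\varphi$ and $s_\varphi=\sin\varphi$.
Then $Y_u=Oy$, so the up-type masses are correct and $Q$ is in their mass basis.
It remains to arrange that
\begin{equation}\label{eq:H}
  Y_d^\dagger Y_d=\mathcal H\equiv V\diag(y_d^2,y_s^2,y_b^2)\,V^\dagger\ ,
\end{equation}
where $V$ is the CKM matrix.

Inserting Eq.~(\ref{eq:g}), the bracket in Eq.~(\ref{eq:Yd}) becomes $O\,Y$ with
\begin{equation}\label{eq:Yij}
  Y_{ij}=\bar b\,\kappa_jO_{ji}+\frac{\bar a}{u}\,y_i\delta_{ij}
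  -\frac{rc}{u^2}\,\frac{y_iy_j}{\kappa_i}\,O_{ij}\ ,
\end{equation}
where $\bar a=a+2rc\epsilon$ and $\bar b=b-a\epsilon-rc\epsilon^2$. Define
$\beta_i=\bar b\kappa_i$ and $\chi=rc\,y_cy_t/(u^2\kappa_3)$. If we drop $y_u$ in
the last term of Eq.~(\ref{eq:Yij}), we have
\begin{equation}\label{eq:Y}
  Y=\begin{pmatrix}
  c_\varphi\beta_1+\bar ay_u/u&-s_\varphi\beta_2&0\\
  0&\bar ay_c/u&(\beta_2-c_\varphi\chi)\,\kappa_3/\kappa_2\\
  s_\varphi\beta_1&c_\varphi\beta_2-\chi&\bar ay_t/u
  \end{pmatrix}.
\end{equation}
Only the top quark matters in $P_d$, up to terms of order $10^{-5}$. Thus
\begin{equation}\label{eq:Z}
  Y_d=O\,Z\ ,\qquad Z=\diag(1,1,P)\,Y\ ,\qquad
  P^{-2}=1+\left|\frac{u\,\chi}{c\,y_c}\right|^2 .
\end{equation}

Equation~(\ref{eq:Y}) can be inverted. Suppose that $Z^\dagger Z=\mathcal H$, with
$Z_{13}=Z_{21}=0$ and $|Z_{22}/Z_{33}|=y_c/(Py_t)$. The phases of the rows of $Z$
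are arbitrary. We use them to make $Y_{22}$, $Y_{33}$ and $\tan\varphi$ below real
and positive. The parameters then follow one after another:
\begin{gather}
  \bar a=\frac{uY_{33}}{y_t}\,,\qquad
  \tan\varphi=\frac{Y_{31}}{Y_{11}-\bar ay_u/u}\,,\qquad
  \beta_1=\frac{Y_{31}}{s_\varphi}\,,\qquad
  \beta_2=-\frac{Y_{12}}{s_\varphi}\,,\qquad
  \chi=c_\varphi\beta_2-Y_{32}\,,\nonumber\\
  \kappa_3=\frac{rc\,y_cy_t}{u^2\chi}\,,\qquad
  \kappa_2=\kappa_3\,\frac{\beta_2-c_\varphi\chi}{Y_{23}}\,,\qquad
  \bar b=\frac{\beta_2}{\kappa_2}\,,\qquad
  \kappa_1=\frac{\beta_1}{\bar b}\ .\label{eq:invert}
\end{gather}

To find $Z$, call its second row $z=(0,p,q)$. The matrix
$\mathcal H'=\mathcal H-z^\dagger z$ is positive semidefinite of rank two exactly
when $z\mathcal H^{-1}z^\dagger=1$. We take
$Z_{3j}=\mathcal H'_{3j}/\sqrt{\mathcal H'_{33}}$ as the third row. What remains of
$\mathcal H'$ has rank one and a vanishing third column, and it defines a first
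row with $Z_{13}=0$. The only conditions are therefore
\begin{equation}\label{eq:pq}
  \sum_{j=d,s,b}\frac{|pV_{cj}+qV_{tj}|^2}{y_j^2}=1\ ,\qquad
  |p|=\frac{y_c}{Py_t}\sqrt{\mathcal H_{33}-|q|^2}\ .
\end{equation}
For a given phase of $q/p$ they reduce to a quadratic equation for $|q/p|$. We
choose $pV_{cd}$ and $qV_{td}$ to have the same phase. With the inputs of
Appendix~\ref{se:input}, the self-consistent value in Eq.~(\ref{eq:Z}) is
$P^{-1}=1.011$, and
\begin{equation}\label{eq:Znum}
  Z=10^{-5}\begin{pmatrix}
  3.017\,e^{1.140i}&12.45\,e^{1.145i}&0\\
  0&2.081&-18.18\,e^{0.392i}\\
  2.596\,e^{1.141i}&29.46&626.0\end{pmatrix}.
\end{equation}
Equation~(\ref{eq:invert}) gives
\begin{gather}
  \kappa_1=-0.146\,e^{-1.118i},\qquad\kappa_2=0.694\,e^{-1.114i},\qquad
  \kappa_3=-0.616\,e^{-0.349i},\nonumber\\
  \varphi=0.716\ ,\qquad\bar a=6.98\times10^{-3},\qquad
  \bar b=-2.73\times10^{-4}\,e^{2.259i}\ .\label{eq:kappa}
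\end{gather}
The largest terms dropped in Eq.~(\ref{eq:Y}) are $|Y_{13}|=2\times10^{-6}$ and
$|Y_{21}|=1.4\times10^{-9}$. They change the masses and mixing angles by at most
about one part in $10^3$.

All ten observables of the quark sector are thus reproduced. The largest Yukawa
coupling is $\|g_1\|=0.91$, and the vectorlike quarks lie within a factor of five
of each other,
\begin{equation}\label{eq:MB}
  M_{B_i}=\big(|\kappa_1|,\,|\kappa_2|,\,|\kappa_3|/P\big)\,v_2
  =(0.146,\ 0.694,\ 0.622)\,v_2\ .
\end{equation}

\subsection{Unification Scale}\label{se:scale}

We give $h_1$ the singular values $\hat h_i=y_i/c$, $i=e,\mu,\tau$. The neutrino
masses will require only a small $\theta$, with
$\tr\theta\theta^\dagger\lesssim0.07$. Up to corrections of order $\theta^2$ and
$a\theta$, Eq.~(\ref{eq:Ye}) then gives the charged-lepton masses, and
$M_{E_i}=y_iv_1/c$ saturates the bound (\ref{eq:bound}). These corrections are
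absorbed in the $\hat h_i$ and shift $\Delta$ by less than $0.1$.

The fermion term in Eq.~(\ref{eq:Delta}) is now
$24.90-2.76+3\ln(c/r)=28.62$. Adding the bosons,
\begin{equation}
  \Delta=28.62+\frac{483}{176}\ln\frac1r+\frac{21}8\ln(1+r^2)+\ln\frac{\MU}{m_H}
  =34.96+\ln\frac{\MU}{m_H}\ .
\end{equation}
The splitting (\ref{eq:zeta}) contributes only $-0.01$. The couplings unify for
$\ln(\MU/m_H)=2.0\pm0.7$. The central value places the heavy doublets between the
two charged gauge bosons, so that $R=10$.

The difference between $i=1$ and $i=3$ in Eq.~(\ref{eq:match}) fixes the scale.
Including the two-loop terms of Appendix~\ref{se:input}, it reads
\begin{equation}
  2\pi\,(0.995-0.010)=11.17\,\ln\frac{\MU}{10^{14}\GeV}
  +\frac25\,(28.62-0.30)-\frac{21}5\ln\frac1r+\frac25\ln\frac\MU{m_H}\ .
\end{equation}
We obtain
\begin{equation}
  \MU=1.4\times10^{14}\GeV\ ,\qquad\alpha_{\rm U}^{-1}(\MU)=40.25\ ,\qquad
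  v_2=3.5\times10^{14}\GeV\ .
\end{equation}
The spectrum is listed in Table~\ref{tb:spec}.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{ll}
\hline
fields&masses [GeV]\\
\hline
charged gauge bosons&$1.4\times10^{13}$,\quad$1.4\times10^{14}$\\
heavy Higgs doublets&$1.9\times10^{13}$\\
colored scalars&$(1.2\text{--}1.6)\times10^{14}$\\
vectorlike quarks&$5.2\times10^{13}$,\quad$2.5\times10^{14}$,\quad$2.2\times10^{14}$\\
vectorlike leptons&$1.1\times10^{8}$,\quad$2.4\times10^{10}$,\quad$4.0\times10^{11}$\\
sterile neutrinos $N_2$&$1.0\times10^{10}$,\quad$4.3\times10^{11}$,\quad$3.3\times10^{11}$\\
sterile neutrinos $N_1$&$25$,\quad$1.6\times10^{4}$,\quad$1.3\times10^{9}$\\
\hline
\end{tabular}
\caption{\slshape Spectrum of the solution for central input values. The
sterile-neutrino masses are one-loop values.}\label{tb:spec}
\end{table}

\subsection{Sterile Neutrino Masses}\label{se:sterile}

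The six singlets $N_{1,2}$ are massless at tree level. They acquire masses at one
loop \cite{BHP,SWW}, in a variant of Witten's mechanism \cite{Witten}. A Dirac
fermion of mass $M$ and a scalar of mass $m$, with couplings $f$ and $f'$ at the
two vertices, contribute
\begin{equation}\label{eq:loop}
  \frac1{16\pi^2}\left(fM^*f'^{\,T}+f'M^*f^T\right)\ell\!\left(\frac{m^2}{|M|^2}\right),
  \qquad\ell(x)=\frac{x\ln x}{x-1}\ ,
\end{equation}
to the Majorana mass matrix. This is the loop integral of Ref.~\cite{SWW}. We have
omitted terms independent of $m$, including the divergence, which cancel in the
sum over scalar mass eigenstates.

The cyclic partners of Eq.~(\ref{eq:yuk}) contain the vertices
$g_a^{ij}\,(N_{ki}D^{ck}_jB_H^a+B_iN_{kj}D_H^{ak})$. Since only $B_H^2$ and
$D_H^{22}$ mix, the colored loop generates the mass terms $N_k^T\,T^k N_2$ with
\begin{equation}
  T^k=\frac{3\,v_k}{16\pi^2}\,g_2\,g_k^*\,F\,g_2\ ,\qquad
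  F_{ij}=\frac{\delta_{ij}}2\left[\ell\!\left(\frac{m_+^2}{M_{B_i}^2}\right)
  -\ell\!\left(\frac{m_-^2}{M_{B_i}^2}\right)\right].
\end{equation}
Here we have used that ${\sf M}_B^\dagger{\sf M}_B$ is diagonal up to relative
terms of order $10^{-5}$. Numerically $F\simeq\zeta\diag(0.79,0.32,0.35)$.

The loop with the vectorlike leptons gives a mass $\Lambda$ to $N_1$. It uses the
couplings $uh_1$ and $ch_1$ of the light Higgs. By orthogonality the heavy
doublets enter with the opposite sign. In the eigenbasis of $h_1$, and to leading
order in $\theta$ and $a$,
\begin{equation}
  \Lambda_i=-\frac{uc\,\hat h_i^2\,M_{E_i}}{4\pi^2}\,
  \ell\!\left(\frac{m_H^2}{M_{E_i}^2}\right)
  \simeq-\left(3\times10^{-4},\ 1.5\times10^3,\ 4\times10^6\right)\text{GeV}.
\end{equation}

Completing the square, the mass terms become
$\frac12N_2'^{\,T}M_NN_2'+\frac12N_1^TM_RN_1$, where $N_2'=N_2+\Theta^TN_1$ and
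\begin{equation}\label{eq:MN}
  M_N=\frac{3v_2}{8\pi^2}\,\kappa\,|\kappa|^2F\ ,\qquad
  \Theta=\frac r2\,\kappa\,g_1^*\,|\kappa|^{-2}\ ,\qquad
  M_R=\Lambda-\Theta M_N\Theta^T\ .
\end{equation}
The matrix $M_N$ is diagonal, with the entries given in Table~\ref{tb:spec}.

The eigenbasis of $h_1$ is still free. We write $\Theta=U\hat\Theta$, with $U$
unitary and $\hat\Theta$ lower triangular, and choose
\begin{equation}\label{eq:h}
  h_1=U\,\hat h\,U^T\ ,\qquad h_2=r\,U\,h'\,U^T\ ,\qquad
  \hat h=\diag(\hat h_e,\hat h_\mu,\hat h_\tau)\ ,
\end{equation}
where the symmetric matrix $h'$ is determined below. Orthogonalizing the columns of
$\Theta$, starting from the last, gives
\begin{equation}\label{eq:U}
  |U_{ij}|\simeq\begin{pmatrix}0.98&0.05&0.18\\0.18&0.01&0.98\\0.05&1.00&0.00\end{pmatrix},
  \qquad|\hat\Theta_{ii}|=\left(5.0\times10^{-5},\ 1.9\times10^{-4},\ 0.064\right).
\end{equation}
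Each entry below the diagonal of $\hat\Theta$ is less than a third of the diagonal
entry in its column. In this basis $M_R$ is therefore diagonal, up to entries
$|M_{R,ij}|\lesssim2\times10^{-3}\sqrt{|M_iM_j|}$, and its eigenvalues
$M_i\simeq\Lambda_i-\hat\Theta_{ii}^2M_{N,i}$ are
\begin{equation}\label{eq:Mi}
  |M_i|\simeq\left(25,\ 1.6\times10^4,\ 1.3\times10^9\right)\text{GeV}.
\end{equation}
The smallest is set by $\epsilon$. For $\epsilon=0$ it would lie below 1~GeV, which
is the reason for keeping this parameter.

\subsection{Light Neutrino Masses}\label{se:nu}

In the basis (\ref{eq:h}) we have $\theta=h'\hat h^{-1}$. Up to terms of relative
order $\epsilon$, Eqs.~(\ref{eq:comp}) and (\ref{eq:P}) show that the light lepton
doublets couple to $H$ and to the combination
\begin{equation}
  u\,P_e\big(\hat hU^TN_2'-D\,N_1\big)\ ,\qquad
  D=h'+K\ ,\qquad K=\hat h\,(\hat\Theta U)^T\ .
\end{equation}
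With $\vw=174$~GeV, the see-saw formula reads
\begin{equation}\label{eq:seesaw}
  m_\nu=-u^2\vw^2\,P_e\left(D\,M_R^{-1}D^T+\hat h\,U^TM_N^{-1}U\,\hat h\right)P_e^T\ .
\end{equation}
The second term contributes at most about 5~meV to the $\tau\tau$ entry and less
than $0.1$~meV to the others.

Because the $M_i$ are hierarchical, Eq.~(\ref{eq:seesaw}) can be solved for $h'$
column by column, as in sequential dominance \cite{King}. Given the desired
$m_\nu$, we factorize
\begin{equation}\label{eq:chol}
  -\frac{m_\nu}{u^2\vw^2}-\hat h\,U^TM_N^{-1}U\,\hat h=C\,C^T
\end{equation}
with $C$ complex and lower triangular. This is possible whenever the first two
leading principal minors of the left-hand side are nonzero. We then set
\begin{equation}\label{eq:hprime}
  h'_{ij}=h'_{ji}=C_{ij}\sqrt{M_j}-K_{ij}\qquad(i\ge j)\ .
\end{equation}

With this choice $DM_R^{-1/2}$ equals $C$ on and below the diagonal. Its entries
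above the diagonal are
$(C_{ji}\sqrt{M_i}-K_{ji}+K_{ij})/\sqrt{M_j}$. Relative to $\|C\|$, the largest of
them are of order
\begin{equation}\label{eq:small}
  \sqrt{|M_1/M_2|}\simeq0.04\ ,\qquad
  \frac{u\vw\,\hat h_\mu}{\sqrt{\|m_\nu\|\,|M_{N,3}|}}\lesssim0.02\ .
\end{equation}
Equation~(\ref{eq:hprime}) thus reproduces $m_\nu$ to leading order in these two
numbers and in $1-P_e\simeq\frac12\theta\theta^\dagger$.

It remains to check that $\theta$ is small. Take the lightest neutrino to be
massless, with electron content $|U_{e0}|^2$, and call the other two masses $m$ and
$m'$. The first two columns of $u\vw C$ have squared lengths
\begin{equation}
  \frac{\sum_i|(m_\nu)_{ie}|^2}{|(m_\nu)_{ee}|}\ ,\qquad
  \frac{m\,m'\,(1-|U_{e0}|^2)}{|(m_\nu)_{ee}|}\ .
\end{equation}
The third column only has to cancel the 5~meV term. The central values of the
oscillation parameters \cite{NuFIT} give $|(m_\nu)_{ee}|\ge1.5$~meV for normal
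ordering and $|(m_\nu)_{ee}|\ge18$~meV for inverted ordering. The second minor is
nonzero because the massless state has a $\tau$ component. For all CP phases, both
squared lengths are below $0.14$~eV. Including $K$, the three columns of $\theta$
then have lengths
\begin{equation}\label{eq:theta}
  \lesssim0.25\ ,\qquad\lesssim0.03\ ,\qquad\lesssim0.09\ .
\end{equation}
This justifies the assumption of Section~\ref{se:scale}, and $P_e$ differs from
unity by at most $3\%$. Running below $\MU$ essentially rescales the target
$m_\nu$ and does not affect the construction.

The eigenvalues $M_1$ and $M_2$ are suppressed by small parameters. Two-loop
diagrams, which we have not computed, may change them substantially, so their
values in Table~\ref{tb:spec} should not be read as predictions.
Equation~(\ref{eq:hprime}) holds for any hierarchical $M_i$, and the $i$th column
of $\theta$ grows only as $\sqrt{M_i}$.

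\section{Proton Decay}\label{se:pd}

Since $g_2$ is not small for any generation, the estimates of Ref.~\cite{SWW} do
not carry over. At dimension six the proton decays through the exchange of
$B_H^a$ and $D_H^{ak}$. Up to signs, their couplings are
\begin{equation}
  B_H^a\left(\tfrac12h_a\,QQ+g_a\,e^cu^c\right)
  +\epsilon_{kl}\,D_H^{ak}\left(h_a\,u^cD^{cl}+g_a\,Q\LL^l\right).
\end{equation}
Each amplitude is the product of a diquark coupling $h$ and a leptoquark coupling
$g$, divided by $\MU^2$.

We evaluate these couplings in the basis of Eq.~(\ref{eq:g}). The left-handed up
quark is $Q_1$, and $u^c$ points along $n=(c_\varphi,-s_\varphi,0)$. By
Eq.~(\ref{eq:Znum}), $s^c$ is mainly the component of $D^{c1}$ along $n$, while
$d^c$ has an overlap of $0.22$ with it. The matrix $h_1$ is dominated by
$\hat h_\tau\,t\,t^T$, where $\hat h_\tau=0.011$ and $t$ is the last column of $U$.
One finds $|n\cdot t|=0.78$, $\|g_1n\|=2\times10^{-3}$ and
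$\|h_2\|\lesssim10^{-4}$. The light fermions enter $D^{c2}$ and $\LL^1$ only
through $w$ and $\theta$. These numbers, with Eq.~(\ref{eq:theta}), give
Table~\ref{tb:pd}.

\begin{table}
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lccc}
\hline
scalar&diquark coupling&leptoquark coupling&product\\
\hline
$B_H^1$&$2\times10^{-3}$&$2\times10^{-3}$&$4\times10^{-6}$\\
$D_H^{11}$&$5\times10^{-6}$&$0.9$&$5\times10^{-6}$\\
$D_H^{12}$&$7\times10^{-3}$&$0.04$&$3\times10^{-4}$\\
$B_H^2,\ D_H^{2k}$&$10^{-4}$&$0.7$&$7\times10^{-5}$\\
\hline
\end{tabular}
\caption{\slshape Upper estimates of the couplings of the colored scalars to the
fermions that take part in proton decay.}\label{tb:pd}
\end{table}

The partial width into a meson of mass $m_M$ and an antilepton is
\begin{equation}
  \Gamma=\frac{m_p}{32\pi}\left(1-\frac{m_M^2}{m_p^2}\right)^2
  \left|A\,W\,\frac{g\,h}{\MU^2}\right|^2 .
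\end{equation}
Here $A\simeq3$ accounts for the running of the operator. The lattice form factors
are $|W|\lesssim0.14\GeV^2$ for kaons and $|W|\lesssim0.19\GeV^2$ for pions
\cite{lattice}.

The largest entry of Table~\ref{tb:pd} involves $s^c$ and leads to
$p\to\mu^+K^0$ and $p\to\bar\nu K^+$, the modes also favored in Ref.~\cite{SWW}.
Their partial lifetimes are
\begin{equation}
  \tau\gtrsim10^{35}\ \text{years},
\end{equation}
to be compared with the limits of $3.6\times10^{33}$ and $5.9\times10^{33}$ years
\cite{SK}. For pions the products are at most $7\times10^{-5}$. These lifetimes
are longer still, and exceed the limit of $2.4\times10^{34}$ years on
$p\to e^+\pi^0$ \cite{SK}.

\section{Conclusions}\label{se:concl}

Minimal trinification does not need five light Higgs doublets. Its vectorlike
leptons can inherit the hierarchy of the charged leptons while its vectorlike
quarks stay at the unification scale. The gauge couplings then unify with a single
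light doublet and a factor of ten between the two large vevs. Only one scalar mass
is tuned to the weak scale, as in any nonsupersymmetric unified theory, and
Higgs-mediated flavor-changing neutral currents are negligible. The same parameters
account for the fermion masses and mixings and give a sufficiently long-lived
proton. By Eq.~(\ref{eq:Rbound}), the spread of the boson masses in this solution
is about twice the minimum allowed for Yukawa couplings below unity.

Our construction shows that such a solution exists. It does not explain the flavor
hierarchies, since the small components $a$, $b$ and $\epsilon$ of the light Higgs
are inputs, as are the Yukawa matrices. We have not included loop corrections to
the charged-fermion and scalar masses, and we have studied the vacuum only locally.

The absence of extra Higgs bosons at colliders therefore does not exclude the
model. The only new state of our solution that may lie near the weak scale is a
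very weakly mixed sterile neutrino. A two-loop calculation would be needed to
determine its mass reliably.

\appendix

\section{Higgs Potential}\label{se:pot}

Define the cofactors
$(\Sigma^{ab})^r_\alpha=\epsilon^{rst}\epsilon_{\alpha\beta\gamma}
(\Phi^a)^\beta_s(\Phi^b)^\gamma_t$, and set $v^2=v_1^2+v_2^2$ and
$(s_v,c_v)=(v_1,v_2)/v$. For $\Phi=\Phi_L$ the cofactors vanish in the vacuum. To
first order in the fluctuations they contain only doublets:
\begin{gather}
  \Sigma_1\equiv\frac{\Sigma^{11}}{2v_1}=(0,\,H_u^1,\,-H^1_2)\ ,\qquad
  \Sigma_2\equiv\frac{\Sigma^{22}}{2v_2}=(-H_u^2,\,0,\,H^2_1)\ ,\nonumber\\
  \Sigma_0\equiv\frac{\Sigma^{12}}{v}=(-c_vH_u^1,\,s_vH_u^2,\,H_A)\ ,
\end{gather}
where $H_A=c_vH^1_1-s_vH^2_2$. Consider the renormalizable potential
\begin{align}
  V_0(\Phi)={}&\sum_a\lambda_a\big(\|\Phi^a\|^2-v_a^2\big)^2
  +\lambda_3\big|\tr\Phi^1\Phi^{2\dagger}\big|^2
  +\sum_{n=0}^2\omega_n\|\Sigma_n\|^2
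  +\frac{\omega_3}{v_2^2}\big\|\Phi^1\Phi^{2\dagger}\big\|^2\nonumber\\
  &+\left[\omega_4\tr\Sigma_0^\dagger\Sigma_2
  +\epsilon\epsilon\left(\gamma_1\Phi^1\Phi^1\Phi^1+\gamma_2\Phi^1\Phi^1\Phi^2
  +\gamma_3\Phi^1\Phi^2\Phi^2\right)+\text{h.c.}\right],
\end{align}
where in this Appendix $\|X\|^2=\tr X^\dagger X$. Every term is at least quadratic
in the fluctuations, so the vacuum is stationary. The four physical singlets have
positive squared masses if $\lambda_{1,2,3}$ and $\omega_3$ are positive.

For the doublets, put $H_u^a=x_aH$ and $(H^1_2,H_A,H^2_1)=(x_3,x_4,x_5)\tilde H$.
The coefficient of $H^\dagger H$ is
\begin{align}
  \sum_{i=1}^5m_i^2|x_i|^2+\big[&\omega_4(c_vx_1^*x_2+x_4^*x_5)-\sigma_1x_1x_3\nonumber\\
  &-\sigma_2(x_1x_4-s_vx_2x_3)-\sigma_3(x_2x_4+c_vx_1x_5)+\text{c.c.}\big]\ ,
\end{align}
where each $\sigma_n$ is a nonzero multiple of $\gamma_n$, and
\begin{equation}
  m_i^2=\left(\omega_1+c_v^2\omega_0,\ \ \omega_2+s_v^2\omega_0,\ \
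  \omega_1+\omega_3,\ \ \omega_0,\ \ \omega_2+r^2\omega_3\right).
\end{equation}
The doublet of Eq.~(\ref{eq:light}) is $x=(u,\,\epsilon u,\,c,\,c_va,\,b)$. It is
massless if
\begin{subequations}
\begin{align}
  \sigma_2x_1+\sigma_3x_2-\omega_4^*x_5^*&=m_4^2x_4^*\ ,\\
  c_v\sigma_3x_1-\omega_4x_4^*&=m_5^2x_5^*\ ,\\
  \sigma_3x_4-s_v\sigma_2x_3-c_v\omega_4x_1^*&=m_2^2x_2^*\ ,\\
  \sigma_1x_1-s_v\sigma_2x_2&=m_3^2x_3^*\ ,\\
  \sigma_1x_3+\sigma_2x_4+c_v\sigma_3x_5-c_v\omega_4^*x_2^*&=m_1^2x_1^*\ .
\end{align}
\end{subequations}

Choose $\omega_0=\omega_2=m_H^2$ and $m_3^2=u^2m_H^2$. The first three equations are
real-linear in $\sigma_2$, $\sigma_3$ and $\omega_4$. Their matrix is triangular and
invertible at $x_2=x_4=x_5=0$, and these components are below $10^{-2}$. The
solution is $\sigma_2\simeq0.014\,m_H^2$, with $\sigma_3$ and $\omega_4$ smaller.
The fourth equation gives $\sigma_1\simeq uc\,m_H^2$. The fifth fixes
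$m_1^2\simeq c^2m_H^2$, which is real because the quadratic form is real. This last
condition is the usual fine-tuning of the weak scale.

The $(x_1,x_3)$ block has eigenvalues $0$ and $m_H^2$. The four heavy doublets
therefore have squared masses equal to $m_H^2$ within about $2\%$. All quartic
couplings involved are small. The largest is $\omega_1/v_1^2\simeq-0.07$.

The same potential accommodates the mass of the Higgs boson. Neglecting
$x_{2,4,5}$ and terms of order $r^4$, integrating out the singlets leaves
$\lambda(H^\dagger H)^2$ with
\begin{equation}
  \lambda=\frac{\omega_1u^2c^2}{v_1^2}+\delta-\frac{\delta^2}{4\lambda_1}
  \simeq0.11-\frac{0.0038}{\lambda_1}\ ,\qquad
  \delta=\frac{\sigma_1uc-\omega_1}{v_1^2}\ .
\end{equation}
The standard-model value, which is close to zero at these scales \cite{HZ}, is
obtained for $\lambda_1\simeq0.03$.

The full potential is
\begin{equation}
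  V=\Big[V_0(\Phi_L)+\xi_{ab}\|\Phi_L^a\|^2\|\Phi_Q^b\|^2+\text{cyclic}\Big]
  +\Big[\gamma\tr\big(\Phi^2_{Q^c}\Phi^2_Q\Phi^2_L\big)+\text{h.c.}\Big],
\end{equation}
with $\xi$ symmetric. The added terms do not affect the color-singlet fields. Apart
from the mixing by $\gamma$, all colored components of $\Phi^a$ have the squared
mass $\sum_b\xi_{ab}v_b^2-2\lambda_av_a^2$. This equals $\MU^2$ for $\xi_{11}=0$,
$\xi_{12}\simeq0.16$ and $\xi_{22}\simeq0.15+2\lambda_2$.

\section{Input Parameters}\label{se:input}

We start from the running parameters at $10^{12}$~GeV tabulated in Ref.~\cite{HZ}.
The gauge couplings $g'=0.41482(11)$, $g=0.55325(19)$ and $g_s=0.6017(6)$
correspond to $\alpha_i^{-1}=(43.817,\,41.055,\,34.710)$. Evolution to
$10^{14}$~GeV adds $(-3.005,\,2.321,\,5.131)$ at one loop and
$(-0.021,\,-0.027,\,0.035)$ at two loops \cite{twoloop}. With the constant
$(3,1,0)/12\pi$ this gives Eq.~(\ref{eq:alphas}). The two-loop terms also change
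the coefficient $b_1-b_3=11.1$ to an effective value of $11.17$.

Each vectorlike lepton doublet adds
\begin{equation}
  \Delta b_{11}=\tfrac9{50}\ ,\qquad\Delta b_{12}=\tfrac9{10}\ ,\qquad
  \Delta b_{21}=\tfrac3{10}\ ,\qquad\Delta b_{22}=\tfrac{49}6
\end{equation}
to the two-loop coefficients. Let $S=\sum_i\ln(\MU/M_{E_i})\simeq28.5$, and use the
average couplings $\alpha_1^{-1}\simeq44.5$ and $\alpha_2^{-1}\simeq39.5$. The shifts
$-S\sum_j\Delta b_{ij}\alpha_j/8\pi^2$ of $\alpha_1^{-1}$ and $\alpha_2^{-1}$ are
then $-0.010$ and $-0.077$. They lower the required $\Delta$ by $0.87$.

The masses in Eq.~(\ref{eq:Delta}) are defined at $\MU$, whereas each lepton
decouples at its own mass. The running of the masses raises $\sum_i\ln M_{E_i}$ by
$\frac{3S}{2\pi}\left(\frac34\alpha_2+\frac3{20}\alpha_1\right)=0.30$. The net
change of the required $\Delta$ is $-0.57$.

One-loop running from $10^{12}$ to $10^{14}$~GeV multiplies the Yukawa couplings of
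Ref.~\cite{HZ} by $0.917$ for $u$ and $c$, $0.926$ for $t$, $0.922$ for $d$ and $s$,
$0.913$ for $b$, and $0.981$ for the leptons. The vectorlike leptons change the
results by a few per mille, which we neglect. We use
\begin{align}
  (y_u,y_c,y_t)&=(2.95\times10^{-6},\ 1.49\times10^{-3},\ 0.453)\ ,\nonumber\\
  (y_d,y_s,y_b)&=(6.58\times10^{-6},\ 1.31\times10^{-4},\ 6.27\times10^{-3})\ ,\\
  (y_e,y_\mu,y_\tau)&=(2.73\times10^{-6},\ 5.75\times10^{-4},\ 9.76\times10^{-3})\ .\nonumber
\end{align}
The CKM parameters at $M_Z$ are those quoted in Ref.~\cite{AHS}. At one loop
$s_{13}$ and $s_{23}$ scale like $y_s/y_b$, which grows by a factor $1.118$. In the
standard parametrization,
\begin{equation}
  s_{12}=0.225\ ,\qquad s_{23}=0.0469\ ,\qquad s_{13}=0.00414\ ,\qquad
  \delta_{\rm CKM}=1.14\ .
\end{equation}

{\small
\begin{thebibliography}{99}

\bibitem{early}
Y.~Achiman and B.~Stech, in {\sl New Phenomena in Lepton-Hadron Physics}
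(Plenum, New York, 1979), p.~303;
A.~de R\'ujula, H.~Georgi and S.~L.~Glashow, in {\sl Fifth Workshop on Grand
Unification} (World Scientific, Singapore, 1984), p.~88.

\bibitem{BHP}
K.~S.~Babu, X.~G.~He and S.~Pakvasa, Phys.\ Rev.\ D {\bf 33}, 763 (1986).

\bibitem{SWW}
J.~Sayre, S.~Wiesenfeldt and S.~Willenbrock, Phys.\ Rev.\ D {\bf 73}, 035013 (2006)
[arXiv:hep-ph/0601040].

\bibitem{Willenbrock}
S.~Willenbrock, Phys.\ Lett.\ B {\bf 561}, 130 (2003).

\bibitem{Cauet}
C.~Cauet, H.~P\"as and S.~Wiesenfeldt, Phys.\ Rev.\ D {\bf 83}, 093008 (2011).

\bibitem{LR}
E.~D.~Carlson and M.~Y.~Wang, arXiv:hep-ph/9211279;
J.~Hetzel and B.~Stech, Phys.\ Rev.\ D {\bf 91}, 055026 (2015).

\bibitem{BBS}
K.~S.~Babu, B.~Bajc and V.~Susi\v{c}, arXiv:2305.16398.

\bibitem{PSV}
G.~M.~Pelaggi, A.~Strumia and S.~Vignali, JHEP {\bf 1508}, 130 (2015).

\bibitem{BBNT}
K.~S.~Babu, B.~Bajc, M.~Nemev\v{s}ek and Z.~Tavartkiladze,
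AIP Conf.\ Proc.\ {\bf 1900}, 020002 (2017);
K.~S.~Babu, S.~Jana and A.~Thapa, arXiv:2112.12771.

\bibitem{RST}
D.~Raut, Q.~Shafi and A.~Thapa, arXiv:2201.11609.

\bibitem{higgsino}
N.~Arkani-Hamed, S.~Dimopoulos and S.~Kachru, arXiv:hep-th/0501082;
R.~Mahbubani and L.~Senatore, Phys.\ Rev.\ D {\bf 73}, 043510 (2006).

\bibitem{threshold}
S.~Weinberg, Phys.\ Lett.\ B {\bf 91}, 51 (1980);
L.~J.~Hall, Nucl.\ Phys.\ B {\bf 178}, 75 (1981).

\bibitem{Witten}
E.~Witten, Phys.\ Lett.\ B {\bf 91}, 81 (1980).

\bibitem{King}
S.~F.~King, Nucl.\ Phys.\ B {\bf 576}, 85 (2000).

\bibitem{NuFIT}
I.~Esteban {\it et al.}, JHEP {\bf 2412}, 216 (2024).

\bibitem{lattice}
Y.~Aoki, T.~Izubuchi, E.~Shintani and A.~Soni, Phys.\ Rev.\ D {\bf 96}, 014506 (2017).

\bibitem{SK}
Super-Kamiokande Collaboration:
R.~Matsumoto {\it et al.}, Phys.\ Rev.\ D {\bf 106}, 072003 (2022);
K.~Abe {\it et al.}, Phys.\ Rev.\ D {\bf 90}, 072005 (2014);
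A.~Takenaka {\it et al.}, Phys.\ Rev.\ D {\bf 102}, 112011 (2020).

\bibitem{HZ}
G.-y.~Huang and S.~Zhou, Phys.\ Rev.\ D {\bf 103}, 016010 (2021) [arXiv:2009.04851].

\bibitem{twoloop}
D.~R.~T.~Jones, Phys.\ Rev.\ D {\bf 25}, 581 (1982);
M.~E.~Machacek and M.~T.~Vaughn, Nucl.\ Phys.\ B {\bf 222}, 83 (1983).

\bibitem{AHS}
S.~Antusch, K.~Hinze and S.~Saad, arXiv:2510.01312.

\end{thebibliography}
}

\end{document}
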